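# Six pentagons and five matchings: short proofs of Hägglund's results on snarks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hägglund found by computer that a certain 34-vertex snark cannot be covered by four perfect matchings. We prove this by pigeonhole. The graph has six pentagons such that every perfect matching meets at most one of them in an odd number of edges. A cover by four perfect matchings would yield five perfect matchings that between them meet all six oddly. The same pentagons show that no 2-factor of the graph is part of a cycle double cover. We also give a direct proof of Hägglund's bound on oddness and resistance. The proofs use no computation and no external theorem.

## 1. Statements and earlier proofs

For a cubic graph $G$:

- $\tau(G)$ is the least number of perfect matchings that cover its edges;
- the *oddness* $o(G)$ is the least number of odd cycles in a 2-factor;
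- the *resistance* $r_3(G)$ is the least number of edges whose deletion leaves a 3-edge-colourable graph.

A *cycle double cover* is a multiset of cycles that covers every edge exactly twice.

### The graphs

A *block* is an octagon $01234567$ with the two chords $04$ and $26$. The crossing in the picture is not a vertex.

```
    1 ----- 2 ----- 3
    |       |       |
    0 ------|------ 4
    |       |       |
    7 ----- 6 ----- 5
```

This is the Petersen graph with two adjacent vertices deleted, one formerly joined to $1,5$ and the other to $3,7$. In the cubic graphs below, one edge leaves the block at each corner. The pair of edges leaving at $1$ and $5$ is a *port* of the block. The pair leaving at $3$ and $7$ is its other port.

Let $D$ be a 2-regular subgraph of a loopless cubic graph $G$. For each cycle $v_0v_1\dots v_{k-1}$ of $D$, delete its edges and take new blocks $B_0,\dots,B_{k-1}$. Write $j_i$ for vertex $j$ of $B_i$, with $i$ read modulo $k$. Hägglund's two constructions [4] are as follows.

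- **Blowup$(G,D)$.** For each $i$, add a vertex $u_i$ adjacent to $3_{i-1},v_i,1_i$ and a vertex $w_i$ adjacent to $7_{i-1},v_i,5_i$.
- **SemiBlowup$(G,D)$.** For each $i$, add the edges $3_{i-1}v_i$, $v_i1_i$ and $7_{i-1}5_i$.

The ports leaving $\{3_{i-1},7_{i-1}\}$ and $\{1_i,5_i\}$ are the two *ports at $v_i$*. The order in which the edges of a port are attached does not matter: each of the reflections $j\mapsto 6-j$ and $j\mapsto 2-j$ (mod 8) of the block swaps the edges of one port and fixes those of the other.

*Hägglund's graph* is $H=\mathrm{Blowup}(K_4,C)$, where $C=v_0v_1v_2$ is a triangle. It has 34 vertices. We write $z$ for the fourth vertex of $K_4$.

### The theorems

The first theorem is the counterexample of [4, Observations 3.1 and 4.3]. It refutes the conjecture that the Petersen graph is the only cyclically 4-edge-connected cubic graph with $\tau=5$.

**Theorem A.** *The graph $H$ is cyclically 4-edge-connected and $\tau(H)=5$. No 2-factor of $H$ is part of a cycle double cover.*

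The second is [4, Theorem 2.5], where it is stated for 3-edge-connected $G$.

**Theorem B.** *Let $D_1,\dots,D_l$ be the cycles of $D$, and let $G'$ be $\mathrm{Blowup}(G,D)$ or $\mathrm{SemiBlowup}(G,D)$. Then*
$$o(G')\ \ge\ r_3(G')\ \ge\ \sum_{t=1}^{l}\left\lceil \frac{|V(D_t)|}{2}\right\rceil .$$
*In particular, $G'$ is not 3-edge-colourable if $D$ is nonempty.*

### Earlier proofs

Hägglund verified both $\tau(H)=5$ and the assertion about 2-factors by computer.

The first proof of $\tau(H)=5$ by hand, and the simplest I know of, is due to Esperet and Mazzuoccolo [2, Section 3]. For the lower bound they sort perfect matchings into three types on each block and determine which triples of types can occur. They show that certain covers of $H$ induce covers of the Petersen graph, which needs five perfect matchings. They then trace the types of four hypothetical matchings until a contradiction appears.

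Their Section 4 gives a second route. It combines the same classification with a lemma that transfers cycle covers to the Petersen graph, and with the fact that the Petersen graph has no cycle cover of length 20. It shows that $H$ has no cycle cover of length $\frac43|E(H)|$. This implies the assertion about 2-factors, and hence also $\tau(H)\ge5$.

Later proofs treat larger families containing $H$. Abreu, Kaiser, Labbate and Mazzuoccolo [1] use a computer. Máčajová and Škoviera [8] develop a theory of flows in the projective space $PG(3,2)$. The cycle cover result is extended in [7].

Hägglund's proof of Theorem B uses the parity lemma for edge cuts to show that ports are monochromatic. The usual alternative also invokes the uncolourability of the Petersen graph; see [6].

### What is new

The theorems are known, and the contribution is their proofs.

1. The bound $\tau(H)\ge5$ is reduced to $6>5$. The whole argument is Section 2. It needs no classification of the perfect matchings of $H$, no transfer to another graph, no property of the Petersen graph, and no case analysis of the cover.
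2. The same six pentagons give the assertion about 2-factors (Section 3).
3. Theorem B is proved without the parity lemma or any property of the Petersen graph, and a double count replaces the vertex cover step of [4] (Section 5). The gain here is smaller, and the uncolourable subgraphs are Hägglund's.

Section 6 shows that the count also proves the general lower bound of [2] for windmill graphs. So the simplification does not come from restricting to one graph.

Several ingredients are known. That the doubly covered edges of a cover by four perfect matchings form a fifth is in Fouquet and Vanherpe [3], who also study covers with odd multiplicities. Parity on a pentagon is the classical obstruction in the Petersen graph; see Seymour [10] and Lovász [5]. The forcing at $z$ in Lemma 2 is used in [2]. A different count, of doubly covered edges, is used for another family in [9].

## 2. Four perfect matchings do not cover $H$

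In each block, mark the pentagons
$$P=01234\qquad\text{and}\qquad Q=23456,$$
the upper half and the right half of the picture. Thus $H$ has six marked pentagons. A matching is *odd on* a pentagon if it contains an odd number of its edges, that is, exactly one.

**Lemma 1.** *A perfect matching $M$ that is odd on $P$ or $Q$ contains a port of that block. If it is odd on both, it contains both ports.*

*Proof.* The reflection $j\mapsto6-j$ swaps $P$ with $Q$ and swaps the two chords, so we may assume that $M$ is odd on $P$.

We claim that $26\in M$. Otherwise the only edge of $M$ on $P$ is $12$ or $23$. This forces $07,45\in M$ and leaves $6$ unmatched.

So the edge of $M$ on $P$ is $01$, $34$ or $04$.

- If it is $01$, then $45\in M$, and $3,7$ are matched outside the block.
- If it is $34$, then $07\in M$, and $1,5$ are matched outside the block.
- If it is $04$, then all four corners are matched outside the block.

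If $M$ is also odd on $Q$, the reflected claim gives $04\in M$, which is the last case. ∎

**Lemma 2.** *A perfect matching of $H$ that contains a port at $v_i$ contains $zv_i$. Every perfect matching of $H$ contains at most one port, and so is odd on at most one marked pentagon.*

*Proof.* A port at $v_i$ covers $u_i$ and $w_i$. This excludes the other port at $v_i$ and forces $zv_i$. The vertex $z$ is matched only once, so there is at most one port. Lemma 1 gives the last assertion. ∎

**Proof that $\tau(H)\ge5$.** Suppose that perfect matchings $M_1,\dots,M_4$, not necessarily distinct, cover $H$. At each vertex one edge is covered twice and the other two are covered once. Hence the doubly covered edges form a perfect matching $M_5$, and every edge lies in one or three of $M_1,\dots,M_5$.

For any pentagon $S$, the total $\sum_{j=1}^5|M_j\cap E(S)|$ is therefore a sum of five odd numbers, one for each edge of $S$. So some $M_j$ is odd on $S$. But there are six marked pentagons, and each of the five matchings is odd on at most one of them. ∎

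## 3. No 2-factor is part of a cycle double cover

Suppose that the cycles of a 2-factor $F$ of $H$, together with cycles $C_1,\dots,C_s$, form a cycle double cover. We regard these subgraphs as edge sets and put $M_0=E(H)\setminus F$.

The cycles $C_j$ cover each edge of $F$ once and each edge of $M_0$ twice. So exactly two of them pass through each vertex, and both use its $M_0$-edge. Thus each $C_j$ alternates between $M_0$ and $F$, and $M_j=M_0\triangle C_j$ is a perfect matching. Moreover:

$$\text{each edge of $F$ lies in exactly one of } M_0,M_1,\dots,M_s. \tag{$*$}$$

Adding edge sets modulo 2 gives $E(H)=M_0+\sum_{j=1}^s(M_0+M_j)$. A pentagon has an odd number of edges, so at least one of $M_0,\dots,M_s$ is odd on it. Choose such a matching for each marked pentagon. By Lemmas 1 and 2, the six chosen matchings are distinct, and each contains exactly one port, which belongs to the block of its pentagon. In particular, no port lies in more than two of them.

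By symmetry assume $zv_0\in M_0$, so that $zv_1,zv_2\in F$. By $(*)$ and Lemma 2, at most one chosen matching has its port at $v_1$, and at most one has its port at $v_2$. At least four therefore have their port at $v_0$, so each of the two ports at $v_0$ lies in two of them.

By $(*)$, neither of these ports has an edge in $F$. Hence $M_0$ contains both, contrary to Lemma 2. ∎

## 4. The remaining parts of Theorem A

**Five perfect matchings suffice.** Each column below is a perfect matching of $H$. In the row of a block, $j^*$ denotes the edge leaving that block at corner $j$.

| | First matching | Second matching |
|---|---|---|
| $B_0$ | $1^*,\ 3^*,\ 26,\ 45,\ 70$ | $5^*,\ 7^*,\ 26,\ 01,\ 34$ |
| $B_1$ | $01,\ 23,\ 45,\ 67$ | $12,\ 34,\ 56,\ 70$ |
| $B_2$ | $1^*,\ 7^*,\ 04,\ 23,\ 56$ | $3^*,\ 5^*,\ 04,\ 12,\ 67$ |
| Other edges | $zv_0,\ v_1w_1,\ v_2w_2$ | $zv_0,\ v_1u_1,\ v_2u_2$ |

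The rotation $i\mapsto i+1$ of $H$ has 17 edge orbits, each of size three. They correspond to the ten block edges, the four edges $j^*$, and $zv$, $vu$, $vw$. Each orbit occurs exactly twice in the table. So the two matchings and their rotations are six perfect matchings that cover every edge twice, and any five of them cover $H$. (The existence of such a double cover is also proved in [2].) Hence $\tau(H)=5$.

**$H$ is cyclically 4-edge-connected.** Let $U$ be the 12-cycle through all the vertices $u_i,1_i,2_i,3_i$, and let $W$ be the 12-cycle through all the vertices $w_i,5_i,6_i,7_i$. These disjoint cycles are joined by the twelve disjoint induced paths
$$u_iv_iw_i,\qquad 1_i0_i7_i,\qquad 2_i6_i,\qquad 3_i4_i5_i\qquad(i=0,1,2),$$
which cover every vertex except $z$.

Consider an edge cut with at most three edges. A cycle meets a cut in an even number of edges, so one of $U,W$ lies entirely on one side. Let $X$ be the other side. Each of the twelve paths that meets $X$ then contains an edge of the cut. In particular, $X$ contains neither of the two cycles entirely.

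If $X$ meets $U$ or $W$, that cycle contains two edges of the cut. Then only one of the paths meets $X$, so $X$ lies within that path together with $z$. Otherwise $X$ lies in $H-V(U)-V(W)$, which consists of three disjoint edges and a claw. In both cases $X$ induces a forest, so the cut does not separate two cycles.

This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

**Lemma 3.** *In any 3-edge-colouring of the ten edges of a block, $1$ and $5$ miss the same colour, and so do $3$ and $7$.*

*Proof.* Some colour is on neither chord. It appears at each of $0,2,4,6$, so it occupies alternate edges of the octagon. Deleting these edges leaves either the paths $1265$ and $3407$, or the paths $1045$ and $3267$. Each path alternates between the other two colours, so its first and last edges have the same colour. ∎

Fix a cycle $v_0\dots v_{k-1}$ of $D$. Let $J_i\subseteq G'$ consist of $B_{i-1}$, $B_i$, $v_i$ and the vertices and edges added for the index $i$ in the construction.

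The graph $J_i$ is not 3-edge-colourable. Indeed, in a colouring both ports at $v_i$ would be monochromatic, by Lemma 3. In the semiblowup these ports share an edge, so $3_{i-1}v_i$ and $v_i1_i$ would have the same colour. In the blowup $u_i$ and $w_i$ would see the same two colours on the ports, so $v_iu_i$ and $v_iw_i$ would have the same colour.

A set of edges whose deletion makes $G'$ colourable must therefore meet each of $J_0,\dots,J_{k-1}$. Every edge lies in at most two of these subgraphs, so the set contains at least $\lceil k/2\rceil$ of their edges. Different cycles of $D$ give disjoint subgraphs, and summing gives the bound on $r_3(G')$.

Finally, take any 2-factor and delete one edge from each of its odd cycles. What remains of the 2-factor can be coloured with two colours, and the complementary perfect matching takes the third. Hence $o(G')\ge r_3(G')$. ∎

**Circumference.** Let $b$ be the sum in Theorem B. Every vertex also lies in at most two of the $J_i$, so at least $b$ vertices must be deleted to make $G'$ colourable. Deleting all vertices off a longest cycle, and one vertex on it, leaves a path plus a matching, which is colourable. So every cycle of $G'$ has length at most $|V(G')|-b+1$. This is the bound given by Theorem 2.5 and Lemma 4.5 of [4].

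## 6. The same count for all windmills

The windmill construction of [2] replaces each block $B_i$ of $H$ by $K_i-x_i-y_i$, where $x_iy_i$ is an edge of a simple cubic graph $K_i$. The two other edges at $x_i$ become a port attached to $u_i,w_i$. The two other edges at $y_i$ become a port attached to $u_{i+1},w_{i+1}$. There need not be any pentagons now, but we can count ports instead.

**Proposition** (Esperet and Mazzuoccolo). *If none of $K_0,K_1,K_2$ can be covered by four perfect matchings, then neither can the windmill.*

*Proof.* Suppose it can, and define $M_1,\dots,M_5$ as in Section 2. As in Lemma 2, each $M_j$ contains at most one port. Since $5<6$, there is a block $K-x-y$, with ports $L$ and $R$, such that at most one $M_j$ contains $L$ or $R$.

Put $d_j=|M_j\cap L|-|M_j\cap R|$. The block has even order, so $d_j$ is even. Thus $d_j\ne0$ exactly when $M_j$ contains $L$ or $R$. Each edge lies in two of $M_1,\dots,M_4$ if it is in $M_5$, and in one otherwise. Hence $d_1+d_2+d_3+d_4=d_5$. At most one of these five numbers is nonzero, so all are zero.

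Each $M_j$ therefore has either one edge in each of $L,R$, or no edge in either. It gives a perfect matching of $K$, where in the second case we add $xy$. The second case occurs for some $j\le4$, because
$$\sum_{j=1}^4|M_j\cap L|=2+|M_5\cap L|\le3 .$$
So four perfect matchings cover $K$, a contradiction. ∎
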